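\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cp}{\mathbb{CP}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\BM}{\mathrm{BM}}

\begin{document}

\title{Sign Charts for Moduli of Open Stable Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zernik's theorem that the stable holomorphic
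discs in a real homogeneous pair $(X,L)$ form a compact orbifold with
corners carrying a group action. In a universal family of closed maps,
the ways to halve a real fiber are the solutions of a system of sign
conditions, one for each real node. These conditions give the corner
charts directly, with no blowup and no orientation cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moduli spaces of stable discs with boundary on a Lagrangian submanifold
are usually singular, and must be perturbed before one can integrate
over them. Zernik \cite{Z} showed that for the real locus of a
homogeneous K\"ahler manifold they are already orbifolds with corners.
This is the kind of regularity assumed, for instance, in the work of
Solomon and Tukachinsky \cite{ST}.

The corresponding result for closed genus zero maps is due to Fulton and
Pandharipande \cite{FP} in the algebraic setting, and to Robbin, Ruan
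and Salamon \cite{RRS} in the analytic one. Like Zernik, we start from
\cite{RRS}. Our aim is to shorten the passage from closed maps to discs.

\begin{defn}
Let $X$ be a compact K\"ahler manifold on which a compact Lie group
$G_X$ acts transitively, preserving the symplectic and complex
structures. Let $c$ be an anti-holomorphic, anti-symplectic involution
of $X$, and $c_G$ an involutive automorphism of $G_X$, such that
$c(gx)=c_G(g)c(x)$. If $L$ is the fixed locus of $c$, we call $(X,L)$ a
\emph{real homogeneous pair}. We write $G$ for the fixed subgroup of
$c_G$.
\end{defn}

If a chain $\sigma$ represents $\beta\in H_2(X,L)$, we write
$\beta+\overline\beta\in H_2(X)$ for the class of $\sigma-c_*\sigma$.
Let $G_\beta\subset G$ be the stabilizer of $\beta$, and put
\[
G_{k,l}=G_\beta\times\Sym(k)\times\Sym(l).
\]
This group acts by composing maps with elements of $G_\beta$ and
permuting marked points.

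\begin{thm}[{\cite[Theorem 2]{Z}}]\label{thm:main}
Let $(X,L)$ be a real homogeneous pair, let $k,l\ge0$, and let
$\beta\in H_2(X,L)$, with $\beta\ne0$ or $k+2l\ge3$. The stable
disc-maps of degree $\beta$ with $k$ boundary and $l$ interior marked
points form a compact $G_{k,l}$-orbifold with corners
$\Mbar_{0,k,l}(\beta)$. Doubling defines a $G_{k,l}$-equivariant map
\[
f:\Mbar_{0,k,l}(\beta)\to\Mbar_{0,k+2l}(\beta+\overline\beta).
\]
There is exactly one $G_{k,l}$-equivariant map
$\ev:\Mbar_{0,k,l}(\beta)\to L^k\times X^l$ with
\[
\ev_c\circ f=\Delta\circ\ev,\qquad \Delta(x,y)=(x,y,c(y)).
\]
\end{thm}

Here $\Mbar_{0,k+2l}(\beta+\overline\beta)$ is the orbifold of closed
genus zero stable maps, and $\ev_c$ is its evaluation map to $X^{k+2l}$.
Orbifolds, actions and equivariant maps have the same meaning as in
\cite{Z}; we recall it in Section \ref{sec:orb}.

The statement in \cite{Z} has $G$ in place of $G_\beta$. Since an element
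$g$ takes discs of degree $\beta$ to discs of degree $g\beta$, this
presupposes $G=G_\beta$, and then the two statements agree. The next
example shows that the distinction is necessary. In general $G_\beta$ has
finite index, and our proof, applied to the finitely many classes
$g\beta$ at once, gives an action of all of $G$ on the disjoint union of
their moduli spaces.

\begin{example}
The pair $(\cp^m,\rp^m)$ is real homogeneous, with $G_X=U(m+1)$ and
$G=O(m+1)$. Take $m=1$, $k=0$, $l=1$, and let $\beta$ be the class of the
upper hemisphere. The image of $\ev$ is that hemisphere, which is not
preserved by the element $z\mapsto-z$ of $O(2)$. So $\ev$ is not
equivariant for any action of the whole group $G$.
\end{example}

The proof in \cite{Z} has four stages. It takes the fixed points of
conjugation on the stack of closed maps. It cuts them along the real
nodal locus by a ``hyperplane blowup'', which is developed for the
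purpose. It passes to a double cover, built from the fiber orientations
of a forgetful map, and identifies its points with halves of real curves
by a limiting argument. Finally it selects components.

We replace the first three stages by a computation in a single family
$Q\to B$ of closed maps. Fix a real fiber. For each conjugation-invariant
component $v$, there is a real meromorphic function $w_v$ on all the
nearby fibers that has one simple pole and restricts to a coordinate on
$v$. If $v$ and $v'$ meet at a node $e$, Liouville's theorem gives
\[
(w_v-\alpha)(\alpha'-w_{v'})=t_e,
\]
where $\alpha,\alpha',t_e$ are functions on the base and $t_e$ is a
smoothing parameter for $e$. So once $e$ is smoothed, $\Imm w_{v'}$ has
the sign of $t_e\Imm w_v$. It follows that the halves of the real fiber
over $b$ correspond to the sign vectors $(\epsilon_v)$ satisfying
\begin{equation}\label{eq:signs}
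\epsilon_v\epsilon_{v'}\,t_e(b)\ge0
\qquad\text{for every real node }e=vv'.
\end{equation}
For fixed $\epsilon$, these inequalities define an orthant. A collapsing
boundary circle is handled by the same identity. The orthants need not be
glued by hand, because halves are compact sets and so already have a
topology, given by the Hausdorff distance.

Several ingredients are borrowed. The description of discs as halves of
real curves, and the orthant picture, come from Liu \cite{Liu} and
Zernik \cite{Z}. Zernik's method was adapted to $r$-spin discs in
\cite{BCT}, and Hirschi and Hugtenburg \cite[\S2.1.1]{HH} use doubling to
study embedded bordered curves in $(\cp^m,\rp^m)$. Up to a unit, $t_e$ is
a cross-ratio. Cross-ratio charts are classical for pointed spheres and
discs; see \cite[Appendix D]{MS} and \cite{MW}. The index count in Lemma
\ref{lem:nodes} is modeled on the treatment of curves in \cite{RS}. Our
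contribution is to use the functions $w_v$ to list the halves of all
nearby fibers at once, and to derive the theorem from that list.

Section \ref{sec:proof} contains the proof. Besides \cite{RRS}, it uses
Grauert's base change theorem, the fact that $\Aut(X)$ is a complex Lie
group, and elementary Borel--Moore homology. It uses no result of
\cite{Z}. Section \ref{sec:orb} fixes conventions and contains one formal
lemma on group actions.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $n=k+2l$ and $A=\beta+\overline\beta$, so that $-c_*A=A$. Let
$i\mapsto\bar\imath$ be the involution of $\{1,\dots,n\}$ that fixes
$1,\dots,k$ and exchanges $k+j$ with $k+l+j$ for $1\le j\le l$.

\subsection{Disc-maps and their doubles}\label{sub:doubles}

A \emph{disc-map} is a holomorphic map
$u:(\Sigma,\partial\Sigma)\to(X,L)$. Its domain is a tree of discs joined
at boundary nodes, with trees of spheres attached at interior points. It
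has $k$ boundary marked points, in any order, and $l$ interior marked
points. These are distinct and are not nodes. When $k=0$ the boundary is
also allowed to collapse: then $\Sigma$ is a tree of spheres and
$\partial\Sigma$ is one smooth unmarked point. A disc-map is \emph{stable}
if its automorphism group is finite. Its \emph{degree} is
$u_*[\Sigma,\partial\Sigma]$.

\begin{defn}
Let $(C,s_1,\dots,s_n,u)$ be a closed stable map of genus zero. A
\emph{real structure} on it is an anti-holomorphic involution $\tau$ of
$C$ with $u\circ\tau=c\circ u$ and $\tau(s_i)=s_{\bar\imath}$. We write
$C^\tau$ for the set of fixed, or \emph{real}, points. A \emph{half} of
$(C,\tau)$ is a closed subset $\Sigma\subset C$ with
$\Sigma\cup\tau\Sigma=C$ and $\Sigma\cap\tau\Sigma=C^\tau$. We put
$\Sigma^\circ=\Sigma\setminus C^\tau$.
\end{defn}

The set $\Sigma^\circ$ is open and closed in $C\setminus C^\tau$. If
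$C^\tau$ is empty there is no half, since $C$ is connected. Otherwise,
$\tau$ either fixes a subtree of the dual tree of $C$ or reverses one
edge, which gives two types.
\begin{itemize}
\item[(H)] The invariant components form a nonempty subtree. Each is cut
into two hemispheres by a circle of real points. The rest of $C$ consists
of trees attached at non-real points. A half is a choice of one
hemisphere in each invariant component, together with the trees attached
to the chosen hemispheres.
\item[(E)] No component is invariant, and $C^\tau$ is a single node whose
branches are exchanged. The halves are the two sides of this node.
\end{itemize}
In both cases $\Sigma^\circ$ is dense in $\Sigma$. By Schwarz reflection,
the groupoid of stable disc-maps of degree $\beta$ is therefore
equivalent to the groupoid of closed stable maps of class $A$, equipped
with a real structure and a half, such that
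\begin{equation}\label{eq:conditions}
s_{k+1},\dots,s_{k+l}\in\Sigma
\qquad\text{and}\qquad u_*[\Sigma,C^\tau]=\beta.
\end{equation}
Type (E) corresponds to a collapsed boundary. This is also the groupoid
produced by the construction in \cite{Z}.

\subsection{The universal family of closed maps}

A \emph{family} is a proper holomorphic map $\pi:Q\to B$ of complex
manifolds whose fibers $Q_b$ are nodal curves of genus zero, together
with disjoint holomorphic sections $s_1,\dots,s_n$ and a holomorphic map
$u:Q\to X$. Near each critical point, $\pi$ is required to have the form
\begin{equation}\label{eq:nodal}
\pi(\xi,\eta,\theta)=(\xi\eta,\theta),\qquad
\xi,\eta\in\mathbb C,\quad \theta\in\mathbb C^{\dim B-1}.
\end{equation}
In particular $\pi$ is open and flat. A morphism of families is a
holomorphic map of total spaces that covers a map of bases and restricts
to isomorphisms of marked maps on the fibers.

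\begin{thm}[{\cite[3.2--3.13]{RRS}}]\label{thm:RRS}
There is a family $\pi:Q\to B$ of stable maps of class $A$, with $B$
second countable, which contains each such stable map as a fiber and has
the following property.
\begin{itemize}
\item[(U)] Every isomorphism from a fiber of any family to a fiber of
$\pi$ extends to a unique germ of a morphism of families.
\end{itemize}
Any such family has $\dim_{\mathbb C}B=\dim_{\mathbb C}X+c_1(A)+n-3$ and
also satisfies:
\begin{itemize}
\item[(P)] The isomorphisms between fibers form a proper \'etale groupoid
$\Gamma\rightrightarrows B$, with charts given by the germs in
\textup{(U)}. Its orbit space is compact.
\item[(I)] Let $\iota:\widetilde C\to Q$ be the normalization of a fiber.
Let $\mathcal V$ be the space of smooth sections $\zeta$ of $\iota^*TQ$
that agree at the two preimages of each node, are tangent to $s_i$ at the
$i$th marked point, and have $d\pi(\zeta)$ constant. Then
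$\overline\partial:\mathcal V\to\Omega^{0,1}(\widetilde C,T\widetilde C)$
has complex index $\dim_{\mathbb C}X+c_1(A)$.
\end{itemize}
\end{thm}

The groupoid in (P) is the orbifold $\Mbar_{0,n}(A)$. Property (I) is a
consequence of infinitesimal universality \cite[3.3, 3.4, 3.6]{RRS},
which identifies the kernel and cokernel of this operator with those of
the Cauchy--Riemann operator of $u^*TX$ on the nodal fiber. Homogeneity
enters our proof only through Theorem \ref{thm:RRS}.

Fix such a family. In the next three subsections we also fix $b_0\in B$
and put $C=Q_{b_0}$. We write $U$ for an open neighborhood of $b_0$,
which we shrink as needed.

\subsection{Smoothing parameters}

For $b\in U$, each node of $C$ either persists in $Q_b$ or is replaced by
an annulus, by \eqref{eq:nodal}. So the dual tree of $Q_b$ is obtained
from that of $C$ by contracting edges. We write $v(b)$ for the image of a
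component $v$ of $C$. A local section through a smooth point of $v$ meets
$Q_b$ in $v(b)$.

Let $a$ be such a section. A \emph{coordinate for $v$ with pole $a$} is a
holomorphic map $w:\pi^{-1}(U)\to\cp^1$ whose only pole is a simple pole
along $a$. On each fiber $Q_b$, it maps $v(b)$ isomorphically onto
$\cp^1$ and is constant on each tree attached to $v(b)$.

Every isomorphism $v\to\cp^1$ with pole $a(b_0)$ extends to a coordinate.
Indeed, Grauert's theorem \cite[Theorem I.8.5]{BHPV} implies that if a
line bundle on $Q$ has $h^0$ constant on the fibers, then every section
over $Q_{b_0}$ extends to a neighborhood of $Q_{b_0}$. On any tree of
spheres, the functions with at most a simple pole at a given smooth point
form a space of dimension two. So the theorem applies to $\mathcal O(a)$.

For each node $e$ of $C$, joining components $v$ and $v'$, choose
coordinates $w,w'$ for $v,v'$ with poles $a,a'$. Regarding $w(a')$ and
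$w'(a)$ as functions on the base, put
\[
x=w-w(a'),\qquad y=w'(a)-w'.
\]
Each of $x,y$ vanishes along the pole of the other. So $xy$ is
holomorphic, hence constant on the fibers:
\begin{equation}\label{eq:xy}
xy=t_e\circ\pi
\end{equation}
for a holomorphic function $t_e$ on $U$.

\begin{lem}\label{lem:nodes}
We have $t_e(b)\neq0$ if and only if $v(b)=v'(b)$. The differentials
$dt_e(b_0)$, as $e$ ranges over the nodes of $C$, are linearly
independent.
\end{lem}

\begin{proof}
If $v(b)=v'(b)$, then $x$ and $y$ are both nonconstant on this component,
so $t_e(b)\ne0$. Otherwise $x$ is constant on $v'(b)$ and vanishes at
$a'(b)$, so $t_e(b)=0$.

Take coordinates \eqref{eq:nodal} at $e$ in which $v=\{\eta=\theta=0\}$.
On the surface $\theta=0$, the function $x$ is $\xi$ times a unit and $y$
is $\eta$ times a unit. Hence $dt_e(b_0)\ne0$. Also $d(xy)=0$ at $e$. So
the kernel of $dt_e(b_0)$ is the hyperplane $d\pi(T_eQ)$.

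Let $N$ be the intersection of these hyperplanes and $r$ the number of
nodes. We must show that $\dim N=\dim B-r$. The map
$\zeta\mapsto d\pi(\zeta)$ sends the space $\mathcal V$ of (I) onto $N$:
a vector of $N$ lifts near each node by \eqref{eq:nodal}, and local lifts
can be patched by a partition of unity. The kernel of this map consists
of the vector fields on $\widetilde C$ that vanish at the $n+2r$ special
points, because the two branches at a node are transverse. On this
kernel $\overline\partial$ has index $3(r+1)-(n+2r)$. Thus (I) gives
\[
\dim N+3+r-n=\dim X+c_1(A),
\]
which is the required equality.
\end{proof}

\subsection{Real structures on nearby fibers}

By stability, $C$ has finitely many real structures, say
$\tau_1,\dots,\tau_m$.

\begin{lem}\label{lem:real}
Each $\tau_i$ extends to an anti-holomorphic involution of the germ of
the family along $C$. For $b\in U$, the real structures on $Q_b$ are the
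restrictions of those $\tau_i$ that fix $b$, and these restrictions are
distinct.
\end{lem}

\begin{proof}
Form the conjugate family by reversing the complex structures of $Q$ and
$B$ and replacing $(s_i,u)$ by $(s_{\bar\imath},c\circ u)$. It has class
$A$ and satisfies (U). A real structure on $Q_b$ is an isomorphism from
the conjugate fiber to $Q_b$. So $\tau_i$ extends by (U), and the square
of the extension is the identity by uniqueness.

Suppose $b_j\to b_0$ and $\sigma_j$ is a real structure on $Q_{b_j}$.
Apply (P) to the disjoint union of the family and its conjugate. After
passing to a subsequence, the $\sigma_j$ are restrictions of the
extension of a single isomorphism $\sigma$ from the conjugate of $C$ to
$C$. By continuity $\sigma$ is an involution, so it is one of the
$\tau_i$. Finally, two extensions that differ on $C$ differ on every
nearby fiber, since $\pi$ is open.
\end{proof}

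For such an extension $\tau$, the fixed locus $U^\tau$ is a closed
submanifold of $U$, and its tangent space at $b_0$ is a real form of
$T_{b_0}B$.

\subsection{Halves of nearby fibers}

The following proposition is the main step.

\begin{prop}\label{prop:halves}
Let $\tau$ be a real structure on $C$, extended as above. To each half
$\Sigma$ of $(C,\tau)$ one can assign a set $U_\Sigma\subset U^\tau$ and
halves $\Sigma_b$ of $(Q_b,\tau)$ for $b\in U_\Sigma$, with
$\Sigma_{b_0}=\Sigma$, such that:
\begin{itemize}
\item[(a)] $U_\Sigma$ is a submanifold with corners of $B$, closed in $U$
and of the same dimension as $U^\tau$;
\item[(b)] the union of the sets $\Sigma_b^\circ$ is open in
$\pi^{-1}(U_\Sigma)$;
\item[(c)] for $b\in U^\tau$, every half of $(Q_b,\tau)$ equals
$\Sigma_b$ for exactly one $\Sigma$.
\end{itemize}
\end{prop}

\begin{proof}
If $C$ has no real points then neither do the nearby fibers, since $\pi$
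is proper, and there is nothing to prove.

\emph{Type} (H). Let $V$ be the subtree of invariant components. Its
edges are the real nodes. For each $v\in V$, choose a $\tau$-invariant
local section through a smooth real point of $v$, and a coordinate $w_v$
with this pole such that $w_v\circ\tau=\overline{w_v}$. Both exist by
averaging, $h\mapsto\frac12(h+\overline{h\circ\tau})$, applied first to a
local defining function of a section and then to a coordinate. Use these
coordinates to define $t_e$ for the edges of $V$. Then $t_e$ is real on
$U^\tau$.

Let $b\in U^\tau$. For $v\in V$, the component $v(b)$ is invariant, and
$w_v$ identifies $\tau$ on it with complex conjugation. So $Q_b$ has type
(H). Conversely, an invariant component of $Q_b$ is the image of an
invariant subtree of the dual tree of $C$. As no edge is reversed, this
subtree meets $V$, and the intersection is again a subtree. Thus the
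invariant components of $Q_b$ are obtained from $V$ by contracting the
edges with $t_e(b)\ne0$.

For such an edge $e=vv'$, equation \eqref{eq:xy} gives
\begin{equation}\label{eq:im}
\Imm w_{v'}=\frac{t_e(b)}{|x|^2}\,\Imm w_v
\end{equation}
at the non-real points of $v(b)=v'(b)$. Record a choice of hemispheres in
$Q_b$ by signs $\epsilon_v$, where the chosen hemisphere of $v(b)$ is
$\{\epsilon_v\Imm w_v>0\}$. A sign vector comes from such a choice
exactly when it is consistent along the contracted edges. By
\eqref{eq:im}, and since $t_e(b)=0$ on the other edges, this is condition
\eqref{eq:signs}.

At $b_0$ the condition is vacuous, so sign vectors correspond to halves
$\Sigma$ of $C$. Let $U_\Sigma\subset U^\tau$ be defined by
\eqref{eq:signs}, and let $\Sigma_b$ be the half with the same signs as
$\Sigma$. Then (c) holds. Since $w_v$ is constant on each tree attached
to $v(b)$,
\[
\Sigma_b^\circ=\bigcup_{v\in V}
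\{z\in Q_b: w_v(z)\ne\infty,\ \epsilon_v\Imm w_v(z)>0\},
\]
which gives (b).

\emph{Type} (E). Let $e$ be the real node, joining $v$ to $v'=\tau v$.
Take any coordinate $w$ for $v$, and put $w'=-\overline{w\circ\tau}$.
Then $y=\overline{x\circ\tau}$, so $t_e$ is real on $U^\tau$. Let
$b\in U^\tau$.

If $t_e(b)=0$, then $Q_b$ has type (E), and each of $x,y$ vanishes on
exactly one side of the real node. If $t_e(b)\ne0$, then $v(b)$ is the
only invariant component, and $\tau$ acts on it by
$x\mapsto t_e(b)/\overline x$. This map has no fixed points if
$t_e(b)<0$. If $t_e(b)>0$ it is the reflection in the circle $|x|=|y|$.

Hence $Q_b$ has no halves when $t_e(b)<0$. When $t_e(b)\ge0$ it has two,
given by
\[
\Sigma_b^\circ=\{|x|>|y|\}\qquad\text{and}\qquad
\Sigma_b^\circ=\{|x|<|y|\}.
\]
Taking $U_\Sigma=\{b\in U^\tau:t_e(b)\ge0\}$ for both gives (b) and (c).

In either type, $U_\Sigma$ is defined in $U^\tau$ by one inequality
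$\pm t_e\ge0$ for each real node. The $t_e$ are real on $U^\tau$, and
their differentials remain independent there by Lemma \ref{lem:nodes},
since $T_{b_0}U^\tau$ is a real form of $T_{b_0}B$. This proves (a).
\end{proof}

\subsection{The manifold of halves}

Let $\widetilde D$ be the set of triples $d=(b,\tau,\Sigma)$, where
$b\in B$, $\tau$ is a real structure on $Q_b$, and $\Sigma$ is a half.
Such a triple is determined by its \emph{graph}, the compact set
\[
\gr(d)=\{(z,\tau z):z\in\Sigma\}\subset Q\times Q.
\]
Give $\widetilde D$ the topology of Hausdorff distance between graphs.
The projection $p:\widetilde D\to B$ is continuous.

\begin{lem}\label{lem:manifold}
The space $\widetilde D$ is a manifold with corners, and $p$ is smooth
and proper. A continuous map $h$ from a manifold with corners to
$\widetilde D$ is weakly smooth if and only if $p\circ h$ is.
\end{lem}

\begin{proof}
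Fix $b_0$. By Lemma \ref{lem:real} and Proposition \ref{prop:halves}(c),
$p^{-1}(U)$ is the disjoint union of the images of finitely many sections
\[
U_\Sigma\ni b\longmapsto(b,\tau,\Sigma_b),
\]
one for each point $(b_0,\tau,\Sigma)$ over $b_0$.

These sections are continuous. Indeed, let $b_j\to b$ in $U_\Sigma$. By
Proposition \ref{prop:halves}(b) and the openness of $\pi$, every point
of the dense subset $\Sigma_b^\circ\subset\Sigma_b$ is a limit of points
of the $\Sigma_{b_j}$. By (b) again, no point of
$Q_b\setminus\Sigma_b=\tau\Sigma_b^\circ$ is a cluster point of such
points. Since $\pi$ is proper, $\Sigma_{b_j}\to\Sigma_b$, and so the
graphs converge.

The image of a continuous section over a closed subset of $U$ is closed
in the Hausdorff space $p^{-1}(U)$. Our images are disjoint, finite in
number, and cover $p^{-1}(U)$, so they are also open. Thus $p^{-1}(U)$ is
the topological disjoint union of the $U_\Sigma$, and in particular $p$
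is proper. Use the $U_\Sigma$ as charts. Countably many suffice. They are
submanifolds with corners of $B$, and the transition maps are
restrictions of the identity of $B$. This proves the remaining claims.
\end{proof}

\begin{lem}\label{lem:degree}
The subset $D\subset\widetilde D$ defined by \eqref{eq:conditions} is
open and closed.
\end{lem}

\begin{proof}
The conditions $s_{k+j}\in\Sigma$ and $s_{k+l+j}\in\Sigma$ are closed,
and exactly one of them holds. It remains to show that the degrees agree
at the two ends of a compact smooth arc $I$ in a chart $U_\Sigma$. Put
\[
W=\Big(\bigcup_{b\in I}\Sigma_b\Big)\setminus u^{-1}(L).
\]
This set is open in $\pi^{-1}(I)$ by Proposition \ref{prop:halves}(b),
and $u:W\to X\setminus L$ is proper. The degree at $b$ is the image of
the fundamental class of the fiber $W_b$ under the map of integral
Borel--Moore homology groups \cite[Chapter V]{Br}
\[
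u_*:H_2^{\BM}(W)\to H_2^{\BM}(X\setminus L)=H_2(X,L).
\]
Let $Z\subset W$ be the closed set of nodes. By \eqref{eq:nodal} it
embeds locally in $I$, so $H_2^{\BM}(Z)=0$. Hence restriction
$H_2^{\BM}(W)\to H_2^{\BM}(W\setminus Z)$ is injective. But
$W\setminus Z$ is an oriented $3$-manifold whose boundary is the
difference of its two end fibers. So the two ends define the same class
in $H_2^{\BM}(W)$.
\end{proof}

\subsection{Arrows, the group action, and the maps $f$ and $\ev$}

We construct the arrows and the action together, beginning with closed
maps. Let $\widehat\Gamma\rightrightarrows B$ be the groupoid whose
arrows from $b$ to $b'$ are the pairs $(g,\phi)$, where $g\in G_{k,l}$
and $\phi:g\cdot Q_b\to Q_{b'}$ is an isomorphism of stable maps. Here
$\Sym(l)$ permutes the two blocks of $l$ marked points simultaneously.

The group $\Aut(X)$ is a complex Lie group acting holomorphically on $X$
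\cite{BoMo}. So the stable maps $g\cdot Q_b$ form a holomorphic family
over $\Aut(X)\times\Sym(n)\times B$. By (U), each arrow extends to a germ
of isomorphisms $\phi_{g,b}$ depending holomorphically on $(g,b)$.
Restrict these germs to $G_{k,l}\times B$ and use them as charts. By
uniqueness in (U), the charts are compatible, and composition and
inversion are smooth. The map $\widehat\Gamma\to G_{k,l}\times B$ is
\'etale and surjective, and the arrows with $g=1$ form $\Gamma$. Over the
domain $O$ of a chart, composition identifies $\widehat\Gamma$ with
$O\times_B\Gamma$, so $\widehat\Gamma$ is Hausdorff and second countable.
Through Lemma \ref{lem:action} below, $\widehat\Gamma$ describes the
usual action of $G_{k,l}$ on $\Mbar_{0,n}(A)$.

Since $G_\beta$ commutes with $c$ and fixes $\beta$, the groupoid
$\widehat\Gamma$ acts on $D$ by
\[
(g,\phi)\cdot(b,\tau,\Sigma)=(b',\phi\tau\phi^{-1},\phi\Sigma).
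\]
Let $\widehat D=\widehat\Gamma\times_BD\rightrightarrows D$ be the action
groupoid. It is \'etale and surjective over $G_{k,l}\times D$, and so it
is a manifold with corners. Its target map is continuous, because $\phi$
acts on graphs by $\phi\times\phi$. By Lemma \ref{lem:manifold}, the
target map is then weakly smooth. So inversion is a weakly smooth
involution, hence a diffeomorphism, and the target map is the composite
of this diffeomorphism with the source map. In charts, the source map is
a projection and composition is $(g',g,d)\mapsto(g'g,d)$. Thus all the
structure maps are smooth.

Define $\Mbar_{0,k,l}(\beta)$ to be the \'etale subgroupoid where $g=1$:
\[
\Mbar_{0,k,l}(\beta)=(\Gamma\times_BD\rightrightarrows D).
\]
Every closed stable map of class $A$ is a fiber of $\pi$, and $\Gamma$
consists of all isomorphisms between fibers. So by \S\ref{sub:doubles},
this groupoid is equivalent to the groupoid of stable disc-maps of degree
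$\beta$.

It is proper: the arrows between points of a compact set $F\subset D$
form a closed subset of the compact set $\Gamma|_{p(F)}\times F$. It is
compact: by (P), some compact $F'\subset B$ meets every orbit of
$\Gamma$, and then the compact set $p^{-1}(F')\cap D$ meets every orbit
in $D$. By Lemma \ref{lem:action}, $\widehat D$ makes it a
$G_{k,l}$-orbifold, and the projection $\widehat D\to\widehat\Gamma$
defines the equivariant doubling map $f$.

Finally, put
\[
\ev(d)=\big(u(s_i(p(d)))\big)_{1\le i\le k+l}.
\]
The identities $u\circ\tau=c\circ u$ and $\tau(s_i)=s_{\bar\imath}$ show
that $\ev$ takes values in $L^k\times X^l$ and that
$\ev_c\circ f=\Delta\circ\ev$. The map $\ev$ is smooth and satisfies
$\ev((g,\phi)\cdot d)=g\cdot\ev(d)$, so it defines an equivariant map of
orbifolds. It is unique because $\Delta$ is injective, and a map to a
manifold is determined by its values on objects. Theorem \ref{thm:main}
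is proved.\qed

\begin{rem}
Lemma \ref{lem:manifold} also says which families are parameterized. A
weakly smooth map $T\to D$ is the same as a family of disc-maps over $T$
whose doubles are pulled back from $Q$ along a weakly smooth map $T\to B$
and whose graphs vary continuously. The dimension of $D$ is
$\dim L+c_1(A)+n-3$, and the depth of a point is its number of real
nodes. The charts $U_\Sigma$ are orthants cut from the real locus by the
nodal hypersurfaces, as are the charts obtained by blowing up in
\cite{Z}.
\end{rem}

\section{Orbifolds with Corners}\label{sec:orb}

We use the manifolds with corners of Joyce \cite[\S2]{J}. A map is
\emph{weakly smooth} if in charts it has continuous derivatives of all
orders up to the boundary. Joyce's \emph{smooth} maps satisfy an
additional condition on boundary defining functions. That condition is
automatic for weakly smooth maps to manifolds without boundary, for
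projections, and for \emph{\'etale} maps, meaning weakly smooth maps with
weakly smooth local inverses. It is preserved by products and composites.
This covers the structure maps and functors used above.

An \emph{orbifold with corners} is a proper \'etale groupoid in manifolds
with corners. It is \emph{compact} if its orbit space is compact. A
\emph{refinement} is an \'etale functor that is an equivalence of
categories. A map $\xx\to\mathcal Y$ is a smooth functor to $\mathcal Y$
from a refinement of $\xx$ \cite{P}. Following \cite{R}, an \emph{action}
of a Lie group $K$ is a map $\mu:K\times\xx\to\xx$ with coherent
associativity and unit $2$-cells. An \emph{equivariant map} is a map $F$
with a $2$-cell between $F\circ\mu$ and $\mu\circ(1\times F)$ that is
compatible with these.

The following standard observation packages all this data in one
groupoid. We write $\src$ and $\tgt$ for source and target.

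\begin{lem}\label{lem:action}
Let $\widehat Y\rightrightarrows Y$ be a groupoid in manifolds with
corners, and $\rho:\widehat Y\to K$ a smooth homomorphism. Suppose that
$(\rho,\src):\widehat Y\to K\times Y$ is \'etale and surjective, and that
$\mathcal Y=(\ker\rho\rightrightarrows Y)$ is an orbifold with corners.
Then $K$ acts on $\mathcal Y$. A smooth functor between two such
groupoids that commutes with $\rho$ induces an equivariant map.
\end{lem}

\begin{proof}
Pull back $K\times\mathcal Y$ along $(\rho,\src)$. This gives a
refinement with object space $\widehat Y$. In it, an arrow from $\phi$ to
$\psi$, where $\rho(\phi)=\rho(\psi)$, is an arrow
$\gamma:\src(\phi)\to\src(\psi)$ of $\mathcal Y$. Define
\[
\mu(\phi)=\tgt(\phi),\qquad \mu(\gamma)=\psi\gamma\phi^{-1}.
\]

If $\phi$ and $\psi$ have the same source and the same image in $K$, call
$\psi\phi^{-1}$ their \emph{comparison arrow}. It is an arrow of
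$\mathcal Y$. Each way of bracketing $g_1\cdots g_r\cdot y$, with or
without units inserted, is represented on an \'etale cover of
$K^r\times Y$ by $\tgt(\phi)$. Here $\phi$ is a smoothly varying arrow
with source $y$ and $\rho(\phi)=g_1\cdots g_r$. Comparison arrows give a
$2$-cell between any two such maps, and in particular they give the
associativity and unit $2$-cells. Composites of comparison arrows, and
their images under $\mu$, are again comparison arrows. So both sides of
each coherence identity are the same comparison arrow.

For a functor $F$ commuting with $\rho$, both $F(g\cdot y)$ and
$g\cdot F(y)$ are targets of arrows over $g$ with source $F(y)$. Since $F$
preserves comparison arrows, the same argument applies.
\end{proof}

\end{document}
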